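# Circular deconvolution under unknown error distribution: the effective noise level and minimax theory beyond ellipsoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** A circular density $f$ is to be estimated from $n$ contaminated observations and $m$ observations of the unknown error. Suppose that the squared Fourier coefficients of the error density have order $\lambda_j$. We show that the difficulty of the problem is governed by the noise levels
$$v_j=\frac1{n\lambda_j}+\frac{|[f]_j|^2}{m\lambda_j}+\frac1{nm\lambda_j^2}.$$
In the norm they define, we prove a Fano inequality and a model selection theorem. Together these determine the minimax risk in that norm, up to constants and for all $n$ and $m$, over every convex class whose spectrum is dominated by that of one of its members. When $m\ge n$, every convex class has this property. As an illustration we find the minimax $L^2$ rate over Besov balls with $p<2$. It is the sum of three known-error rates, with sample sizes $n$, $m$ and $nm$, and estimators that treat each frequency separately can miss it by a power of $m$. A single estimator attains this rate without knowing the smoothness of $f$ or the degree of ill-posedness.

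## 1. Introduction

Directions, phases and times of day are recorded as points on a circle, often by an instrument whose error must itself be calibrated. Identify the circle with $[0,1)$ and let $Y=X+\varepsilon \bmod 1$, where $X$ and $\varepsilon$ are independent with densities $f$ and $\varphi$. Write $e_j(x)=e^{2\pi \mathrm{i}jx}$ and $[u]_j=\int u\,\overline{e_j}$. The density $g=f*\varphi$ of $Y$ satisfies $[g]_j=[f]_j[\varphi]_j$. Since densities are real, only $j\ge1$ matters. We observe two independent i.i.d. samples
$$Y_1,\dots,Y_n\sim g\qquad\text{and}\qquad\varepsilon_1,\dots,\varepsilon_m\sim\varphi .$$
With $\mathcal D$ the set of square-integrable densities, the error density belongs to
$$\mathcal E^d_\lambda=\{\varphi\in\mathcal D:\ 1/d\le|[\varphi]_j|^2/\lambda_j\le d\ \text{ for all } j\ge1\}.$$

Deconvolution with an error sample was studied by Diggle and Hall [12], Neumann [21] and Efromovich [15]. The standard estimator divides the empirical coefficients of $g$ by those of $\varphi$ and discards the frequencies at which the divisor is below about $m^{-1/2}$. Johannes and Schwarz [17], whose work is our starting point, proved that it is minimax over ellipsoids and chose its dimension by model selection. Their rate is the maximum of a term in $n$ and a term in $m$. Comte and Lacour [10] and Kappus and Mabon [18] treated adaptation on the real line. For Gaussian models with noisy singular values, see Cavalier and Hengartner [8] and Delattre, Hoffmann, Picard and Vareschi [11].

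Spatially inhomogeneous functions have been considered in Gaussian models. Hoffmann and Reiss [16] studied a general operator perturbed by operator-valued white noise. Cavalier and Raimondo [9], Vareschi [24], Benhaddou [4] and Benhaddou and Liu [5] combined a regularized inverse of the estimated kernel with wavelet thresholding. Where two noise levels are distinguished, the reported rates are again maxima of one term for each.

These results concern particular smoothness classes. We ask how much information the two samples carry about $f$ in general. The answer is given by the variances $v_j$ displayed in the abstract. Their first term is the known-error variance, and the second comes from linearizing the quotient. The third exceeds the first exactly when $m\lambda_j<1$, which is the range discarded by the standard estimator. No single frequency in that range can be recovered, but together these frequencies carry information that a structured class allows one to use.

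The general results are Theorems 2.2–2.4. They require neither monotonicity nor regularity of $\lambda$, except for the passage to weighted $L^2$ norms. As a concrete consequence, take densities of bounded variation and $\lambda_j=j^{-4}$, the decay of a wrapped Laplace error. The minimax mean integrated squared error is then of order
$$\Big(\frac{\log n}{n}\Big)^{1/5}+\Big(\frac{\log m}{m}\Big)^{1/3}+\Big(\frac{\log (nm)}{nm}\Big)^{1/9}.\tag{1.1}$$
For $m=n^\gamma$ with $1/2<\gamma<4/5$ the last term dominates, so the two sample sizes do not separate. The standard estimator has risk at least of order $m^{-1/4}$, however large $n$ is.

Several ideas are borrowed. Estimation by robust tests and local entropy is due to Le Cam [19] and Birgé [6], and our min–max criterion has the form used by Baraud, Birgé and Sart [2]. The normalization of our residuals is that of orthogonal regression and limited information maximum likelihood [1]. A second-order variance term like the third one in $v_j$ is familiar there when instruments are numerous [3]. The lower bound uses the chain rule for predictive densities, as in Yang and Barron [25]. The two new ingredients are a test that is robust in Euclidean distance although the moduli $|[\varphi]_j|$ are unknown, and a matching information bound for the i.i.d. experiment.

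Section 2 develops the minimax theory and Section 3 treats adaptation. The proofs are in the Appendix.

## 2. Minimax optimal estimation

Throughout, $n,m\ge3$, $N=n\wedge m$ and $\tau=\sqrt{m/n}$. We write $\|\cdot\|$ for the $L^2$ norm and $\|u\|_\omega^2=\sum_{j\ge1}\omega_j|[u]_j|^2$ for positive weights $\omega$. The constants $c,C>0$ may change from line to line and never depend on $n$ or $m$. The following condition is always in force.

**Assumption A1.** There is $a>1$ such that $0<\lambda_j\le j^{-2a}$ for all $j\ge1$. We put $\Lambda=\sum_{j\ge1}j^{-a}$.

**Definition 2.1.** For a sequence $\mu$ with values in $[0,1]$, let
$$v_j=v_j(\mu)=\frac1{n\lambda_j}+\frac{\mu_j^2}{m\lambda_j}+\frac1{nm\lambda_j^2}.\tag{2.1}$$
For $K\ge1$, a density $f$ is *$K$-dominated* by $\mu$ if $|[f]_j|\le K(\tau+\mu_j)$ for all $j$. It *has profile* $\mu$ if $1/2\le(\tau+|[f]_j|)/(\tau+\mu_j)\le2$ for all $j$.

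### Lower bound

The first result shows that $\|\cdot\|_{1/v}^2$ plays the role of the Kullback–Leibler divergence, whatever the loss.

**Theorem 2.2.** *There are a numerical constant $c_0>0$ and a number $d_0=d_0(a)$ such that the following holds for $d\ge d_0$. Let $f^1,\dots,f^M$, $M\ge3$, be densities with profile $\mu$ satisfying $\|f^i-f^{i'}\|_{1/v}^2\le c_0\log M$ for all $i,i'$. Then, for every semimetric $\rho$,*
$$\inf_{\tilde f}\max_i\sup_{\varphi\in\mathcal E^d_\lambda}\mathbb E_{f^i,\varphi}\,\rho^2(\tilde f,f^i)\ge\frac1{16}\min_{i\ne i'}\rho^2(f^i,f^{i'}).$$

As in [17], the condition on $d$ ensures that the error class contains densities bounded away from zero.

### Upper bound

Take two disjoint subsamples of size $\lfloor n/2\rfloor$ from the $Y$ sample and two of size $\lfloor m/3\rfloor$ from the error sample. Let $\hat g^{(i)}_j$ and $\hat\varphi^{(i)}_j$, $i=1,2$, be their empirical Fourier coefficients. For $x\in\mathbb C$,
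$$\Upsilon_j(x)=\operatorname{Re}\Big\{(\hat g_j^{(1)}-x\hat\varphi_j^{(1)})\overline{(\hat g_j^{(2)}-x\hat\varphi_j^{(2)})}\Big\}$$
is an unbiased estimator of $|[\varphi]_j|^2|[f]_j-x|^2$. Given a lower bound $\underline\lambda>0$ for $|[\varphi]_j|^2$, we compare two candidate values $x,y$ through
$$T_j(x,y;\underline\lambda)=w\Upsilon_j(x)-(1-w)\Upsilon_j(y)-\frac{\underline\lambda}6(2w-1)|x-y|^2,\qquad w=\frac{\tau^2+|y|^2}{2\tau^2+|x|^2+|y|^2}.\tag{2.2}$$
This statistic is antisymmetric in $(x,y)$. The weights cancel a noise term that would make the plain difference $\Upsilon_j(x)-\Upsilon_j(y)$ inefficient. The last term restores the separation of the means when $|x|$ and $|y|$ have different orders.

Given a set $\mathcal H$, an antisymmetric function $T$ on $\mathcal H^2$ and a penalty, we select
$$\hat h\in\operatorname*{argmin}_{h\in\mathcal H}\ \sup_{h'\in\mathcal H}\{T(h,h')+\operatorname{pen}(h)-\operatorname{pen}(h')\}.\tag{2.3}$$
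Only frequencies up to $J^*=\lfloor N/\log^2N\rfloor$ will be used.

**Theorem 2.3.** *There are $c_1,c_2,C>0$, depending only on $(a,d,K)$, with the following property. Let $\mathcal H$ be a finite set of densities that are $K$-dominated by $\mu$. Define $\hat h$ by (2.3), with any deterministic penalty and*
$$T(h,h')=c_1\sum_{j\le J^*}\frac{T_j([h]_j,[h']_j;\lambda_j/d)}{\lambda_jv_j}.$$
*Then, for every $K$-dominated density $f$, every $\varphi\in\mathcal E^d_\lambda$ and every $h\in\mathcal H$,*
$$\mathbb E\|\hat h-f\|_{1/v}^2\le C\Big\{\|f-h\|_{1/v}^2+1+\log\sum_{h'\in\mathcal H}e^{\operatorname{pen}(h)-\operatorname{pen}(h')-c_2\|h-h'\|^2_{1/v}}\Big\}.$$

If $\sum_{h'}e^{-\operatorname{pen}(h')}\le1$, the logarithm is at most $\operatorname{pen}(h)$.

### Convex classes

Let $\mathcal A$ be a convex set, with distances measured by $\|\cdot\|_{1/v}$. Let $e^{H(\epsilon)}$ be the largest number of points of $\mathcal A$ that are more than $\epsilon$ apart and lie in a closed ball of radius $2\epsilon$ centred in $\mathcal A$. Put
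$$\epsilon_*=\inf\{\epsilon\ge1:H(\epsilon)\le\epsilon^2\},\qquad\mathcal R(\mathcal A)=\min(\epsilon_*,\operatorname{diam}\mathcal A)^2 .$$

We also need a dyadic decomposition. For $\ell\ge0$, let $\chi_\ell$ equal $1$ at $2^\ell$, vanish outside $(2^{\ell-1},2^{\ell+1})$, and be linear on either side of $2^\ell$. Set
$$W_\ell=\{j\in\mathbb N:2^{\ell-1}<j\le2^{\ell+1}\},\qquad f_\ell=\sum_{j\in W_\ell}\chi_\ell(j)[f]_je_j .$$
Then $f=1+2\operatorname{Re}\sum_\ell f_\ell$, and each $j$ lies in at most two windows $W_\ell$.

**Theorem 2.4.** *Let $d\ge d_0$ and let $\mathcal F\subset\mathcal D$ be convex. Suppose that for some $f^\circ\in\mathcal F$, every $f\in\mathcal F$ is $K$-dominated by $\mu_j=|[f^\circ]_j|$. Let $v=v(\mu)$. The following hold with constants depending only on $(a,d,K)$.*

*(i) We have*
$$\inf_{\tilde f}\sup_{f\in\mathcal F}\sup_{\varphi\in\mathcal E^d_\lambda}\mathbb E\|\tilde f-f\|_{1/v}^2\asymp\mathcal R(\mathcal F).$$

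*(ii) Suppose also that $v$ and $\omega$ vary by at most a factor $K$ on each window, and that $1+2K^{-1}\operatorname{Re}f_\ell\in\mathcal F$ for all $f\in\mathcal F$ and $\ell\ge0$. With $\mathcal F_\ell=\{f_\ell:f\in\mathcal F\}$,*
$$c\sup_\ell\omega_{2^\ell}v_{2^\ell}\mathcal R(\mathcal F_\ell)\le\inf_{\tilde f}\sup_{f\in\mathcal F}\sup_{\varphi\in\mathcal E^d_\lambda}\mathbb E\|\tilde f-f\|_\omega^2\le C\sum_\ell\omega_{2^\ell}v_{2^\ell}\mathcal R(\mathcal F_\ell).$$

The same entropy equation determines the minimax risk under a convex constraint in Gaussian noise (Neykov [22]). In this sense the two samples act as direct observations of the coefficients $[f]_j$ with variances $v_j$.

Domination is automatic when $m\ge n/K^2$. For arbitrary $m$ it holds, for example, for the class of all mixtures of rotations of a fixed density. The inclusion in (ii) holds with $K\ge3$ whenever $\mathcal F-1$ is closed, convex, symmetric and rotation invariant. Indeed, $\sum_j\chi_\ell(j)e_j$ is a combination of at most two modulated Fejér kernels and has $L^1$ norm at most $3/2$. The two bounds in (ii) agree when the terms decay geometrically away from the largest.

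### Illustration: Spatially inhomogeneous densities

Let $\lambda_j=j^{-2a}$ and write $\mathcal E^d(a)$ for the error class. For $1\le p<2$, $1\le q\le\infty$, $s\ge1/p$ and $r>0$, consider the Besov ball
$$\mathcal B=\big\{f\in\mathcal D:\ \big\|(2^{\ell s}\|f_\ell\|_{L^p})_{\ell\ge0}\big\|_{\ell^q}\le r\big\}.$$
Put $\beta=1/p-1/2$, $s'=s-\beta$ and
$$\Psi(S,\nu)=\frac1S+S^{-2s/(2s+2\nu+1)}+\Big(\frac{\log S}S\Big)^{s'/(s'+\nu)}.$$
For $\nu\ge0$ this is the familiar rate, with its dense and sparse zones, for sample size $S$ and a known operator of ill-posedness $\nu$ (cf. Donoho [13]). Three pairs $(S,\nu)$ will occur:
$$(n,\ a),\qquad(m,\ a-s'-\tfrac12),\qquad(nm,\ 2a).\tag{2.4}$$
We call the parameters *critical* if $2\nu+1=0$ or $\nu(2-p)=s'p$ for one of these pairs. Given $a$ and $p$, this concerns at most four values of $s$.

**Theorem 2.5.** *Let $d\ge d_0$. For noncritical parameters and all $n,m\ge3$,*
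$$\inf_{\tilde f}\sup_{f\in\mathcal B}\sup_{\varphi\in\mathcal E^d(a)}\mathbb E\|\tilde f-f\|^2\asymp\Psi(n,a)+\Psi(m,a-s'-\tfrac12)+\Psi(nm,2a).$$
*For critical parameters the lower bound holds, and the upper bound holds with an extra factor $\log N$.*

A ball of bounded variation lies between Besov balls with $s=p=1$, which gives (1.1). Formally setting $p=2$ gives $n^{-2s/(2s+2a+1)}+m^{-(s\wedge a)/a}$, the rate of [17]. For $p>1$ the ball need not satisfy the domination condition, so the upper bound will be derived in Section 3.

To attain this rate, an estimator must in general pool the error sample across frequencies.

**Proposition 2.6.** *Let $d\ge d_0$. Suppose that each $[\tilde f]_j$ depends on the error sample only through $e_j(\varepsilon_1),\dots,e_j(\varepsilon_m)$. Then the maximal risk of $\tilde f$ over $\mathcal B\times\mathcal E^d(a)$ is at least $c\,m^{-s'/a}$.*

This covers the estimators of [17, 21] with any fixed cut-off. When $s'<a$, the bound exceeds $\Psi(m,a-s'-\frac12)$ by a power of $m$.

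## 3. Adaptive estimation

We keep $\lambda_j=j^{-2a}$. We first remove all knowledge of $f$, including its profile, and then remove the knowledge of $a$.

### Partially adaptive estimation knowing $a$

Let $\mathcal S_\ell=\operatorname{span}\{e_j:j\in W_\ell\}$ and $J=J_\ell=|W_\ell|$. The functions
$$\psi_{\ell i}=J^{-1/2}\sum_{j\in W_\ell}e_j(\cdot-i/J),\qquad1\le i\le J,$$
form an orthonormal basis of $\mathcal S_\ell$, and $\langle h,\psi_{\ell i}\rangle=J^{-1/2}h(i/J)$ for $h\in\mathcal S_\ell$. Let $|h|_0$ be the number of nonzero coefficients of $h$ in this basis. Let $\theta_{\ell1}\ge\dots\ge\theta_{\ell J}$ be the ordered moduli of the coefficients of $f_\ell$.

Let $L$ be the largest integer with $2^{L+1}\le J^*$. Suppose we are given numbers $\underline\lambda_\ell$ such that, for some $d'$,
$$\underline\lambda_\ell\le|[\varphi]_j|^2\le d'\underline\lambda_\ell\qquad(j\in W_\ell,\ \ell\le L).\tag{3.1}$$
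If $a$ is known, one can take $\underline\lambda_\ell=2^{-2a(\ell+1)}/d$.

At level $\ell\le L$, replace $\hat g_j^{(i)}$ by $\chi_\ell(j)\hat g_j^{(i)}$ in (2.2). Put $U_j=1+n|\chi_\ell(j)\hat g_j^{(2)}|^2+m|\hat\varphi_j^{(2)}|^2$, and let $\bar U$ and $U^*$ be its mean and maximum over $W_\ell$. Apply (2.3) with $\mathcal H=\mathcal S_\ell$, $T(h,h')=\sum_{j\in W_\ell}T_j([h]_j,[h']_j;\underline\lambda_\ell)$ and
$$\operatorname{pen}(h)=\frac{K_0}{nm\underline\lambda_\ell}\Big\{\bar Uk\log\frac{eJ}k+\min(k\bar U,\ U^*+\log J)\log J\Big\},\qquad k=|h|_0,\tag{3.2}$$
where $\operatorname{pen}(0)=0$. The first term has the shape of the variable selection penalty of Birgé and Massart [7]. The criterion is lower semicontinuous, and it is coercive because $T(h,0)\to\infty$ as $\|h\|\to\infty$. We take a measurable minimizer and project each of its Fourier coefficients onto the unit disc. Calling the result $\hat f_\ell$, we set
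$$\hat f=1+2\operatorname{Re}\sum_{0\le\ell\le L}\hat f_\ell .$$

Let $\bar v_\ell$ and $v^*_\ell$ be the mean and the maximum over $W_\ell$ of (2.1) with $\mu_j=|[f_\ell]_j|$.

**Theorem 3.1.** *Assume (3.1) and let $K_0\ge K_0(a,d)$. For all $f\in\mathcal D$, $\varphi\in\mathcal E^d(a)$ and $\ell\le L$,*
$$\mathbb E\|\hat f_\ell-f_\ell\|^2\le C\min_{0\le k\le J}\Big\{\sum_{i>k}\theta_{\ell i}^2+\bar v_\ell k\log\frac{eJ}k+\min(k\bar v_\ell,\ v_\ell^*\log J)\log J\Big\}+\frac{C}{2^\ell N},\tag{3.3}$$
*where $C=C(a,d,d',K_0)$. In particular,*
$$\mathbb E\|\hat f-f\|^2\le C\Big\{\sum_{\ell\le L}\sum_i\min(\theta_{\ell i}^2,\ \bar v_\ell\log J_\ell)+\sum_{\ell>L}\|f_\ell\|^2+\frac1N\Big\}.\tag{3.4}$$

Inequality (3.4) is ideal spatial adaptation in the sense of Donoho and Johnstone [14], at the noise level (2.1) of the true density. It includes levels at which $m\lambda_j$ is far below one.

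### Fully adaptive estimation

Fix $1<a_0\le a_1$ and put $j_0=\lceil m^{1/(4a_1)}\rceil$. Let $\hat\varphi^{(3)}_{j_0}$ be computed from the unused part of the error sample. Let $\hat a$ be the projection of $-\log|\hat\varphi_{j_0}^{(3)}|/\log j_0$ onto $[a_0,a_1]$, and set
$$\underline\lambda_\ell=d^{-1}(4d)^{-4a_1}2^{-2\hat a(\ell+1)}.\tag{3.5}$$

**Theorem 3.2.** *With the choice (3.5) and $K_0\ge K_0(a_0,a_1,d)$, the bounds (3.3) and (3.4) hold for all $a\in[a_0,a_1]$, $\varphi\in\mathcal E^d(a)$ and $f\in\mathcal D$, with $C=C(a_0,a_1,d,K_0)$.*

### Illustration: Spatially inhomogeneous densities (continued)

**Corollary 3.3.** *The estimator of Theorem 3.2 attains the upper bounds of Theorem 2.5 simultaneously for all admissible $(s,p,q,r)$, all $a\in[a_0,a_1]$ and all $n,m\ge3$.*

### Conclusion

For noncritical parameters, adaptation costs only a constant factor, whatever the relation between $n$ and $m$. Some restrictions remain. The procedures use a bound $d$ and require $a>1$. Theorem 2.4 needs its domination condition when $m\ll n$. Finally, (2.3) is a nonconvex problem, and we do not claim that it can be solved in polynomial time.

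## Appendix: Proofs

### A.1. Proofs of Section 2

Put $A_j^2=\lambda_j(m+n\mu_j^2)$, so that $1/v_j=nm\lambda_j^2/(1+A_j^2)$. For Fano's inequality, the Varshamov–Gilbert bound and the two-point bound, see [23, Chapter 2].

#### Lower bound

**Proof of Theorem 2.2.** Let $\kappa=\kappa_0/\Lambda$ and $d_0=9/\kappa^2$, where the numerical constant $\kappa_0\le1/32$ is fixed at the end. The constants $C$ in this proof are numerical and do not depend on $\kappa_0$.

*Step 1: the error densities.* Define
$$\alpha_j^i=\begin{cases}\kappa\sqrt{\lambda_j},&\mu_j\le2\tau,\\ \kappa\sqrt{\lambda_j}\,\mu_j/[f^i]_j,&\mu_j>2\tau,\end{cases}\qquad\gamma_j^i=\alpha^i_j[f^i]_j,\qquad z_j^i=(\sqrt n\,\gamma_j^i,\sqrt m\,\alpha_j^i).$$
In the second case $\mu_j/4\le|[f^i]_j|\le3\mu_j$. Hence $|\alpha_j^i|/(\kappa\sqrt{\lambda_j})\in[1/3,4]$ and $\sum_j|\gamma_j^i|\le\sum_j|\alpha_j^i|\le1/8$.

Write $\Delta_j=[f^i-f^1]_j$. In the first case, $|z^i_j-z^1_j|^2\le n\lambda_j|\Delta_j|^2$ and $A_j^2\le5m\lambda_j$. In the second, $|z^i_j-z^1_j|^2\le m\lambda_j|\Delta_j|^2/\mu_j^2$ and $A_j^2\le2n\lambda_j\mu_j^2$. Together with the profile condition, this gives
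$$|z_j^i|^2\le128\kappa^2A_j^2,\qquad\min(1,A_j^2)\,|z_j^i-z_j^1|^2\le C|\Delta_j|^2/v_j .\tag{A.1}$$

Call $j$ *weak* if $A_j\le1$ and *strong* otherwise. Let $\iota$ be uniform on $\{1,\dots,M\}$ and let $\xi_j$ be independent symmetric signs. Given $\iota=i$, use $f^i$ and
$$\varphi=\frac12\Big(1+4\operatorname{Re}\sum_{j\text{ strong}}\alpha^i_je_j\Big)+\frac12\Big(1+4\operatorname{Re}\sum_{j\text{ weak}}\xi_j\alpha^i_je_j\Big)\in\mathcal E^d_\lambda .$$
The density $g$ has the same form with $\gamma$ in place of $\alpha$. The four functions in brackets are densities with values in $[1/2,3/2]$.

By coin tossing, the data can be generated from four samples drawn from these densities, two of size $m$ and two of size $n$. Given $\iota$, the strong samples are independent of the weak ones. The mutual information between $\iota$ and the data is therefore at most the sum $I_{\rm s}+I_{\rm w}$ of the informations in the strong and the weak samples. Bounding Kullback–Leibler divergence by $\chi^2$ divergence,
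$$I_{\rm s}\le C\max_i\sum_{j\text{ strong}}|z_j^i-z_j^1|^2 .\tag{A.2}$$

*Step 2: the chain rule.* From now on $j$ runs over the weak frequencies. List the weak observations as $X_1,\dots,X_{n+m}$. Given $\iota=i$ and $\xi$, they are independent with densities $1+\sum_j\xi_jb^i_{tj}$. Here $b^i_{tj}$ is $4\operatorname{Re}(\gamma_j^ie_j)$ or $4\operatorname{Re}(\alpha_j^ie_j)$, according to the sample. Functions with different $j$ are orthogonal, and by (A.1),
$$\|b^i_{tj}\|_\infty^2=2\|b^i_{tj}\|^2,\qquad\sum_t\|b^i_{tj}\|^2=8|z^i_j|^2\le A_j^2\le1,\qquad\sum_t\|b^i_{tj}-b^1_{tj}\|^2=8|z^i_j-z^1_j|^2 .\tag{A.3}$$

Write $\mathbb E_i$ for expectation given $\iota=i$, and put
$$\bar\xi_{tj}=\mathbb E_i[\xi_j\mid X_1,\dots,X_{t-1}],\qquad V^i_{tj}=\sum_{k<t}b^i_{kj}(X_k).$$
Given $\iota=i$ and the past, $X_t$ has density $1+\sum_j\bar\xi_{tj}b^i_{tj}$. We compare it with the density $1+\sum_j\tanh(V^1_{tj})b^1_{tj}\ge1/2$, which does not depend on $i$. The chain rule and the $\chi^2$ bound give
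$$I_{\rm w}\le2\max_i\sum_{t,j}\mathbb E_i\big\|\bar\xi_{tj}b^i_{tj}-\tanh(V^1_{tj})b^1_{tj}\big\|^2 .$$
Since $\tanh$ is 1-Lipschitz,
$$I_{\rm w}\le6\max_i\sum_{t,j}\Big\{\|b^i_{tj}\|^2\,\mathbb E_i(\bar\xi_{tj}-\tanh V^i_{tj})^2+\|b^i_{tj}-b^1_{tj}\|^2\,\mathbb E_i(V^i_{tj})^2+\|b^1_{tj}\|^2\,\mathbb E_i(V^i_{tj}-V^1_{tj})^2\Big\}.\tag{A.4}$$

Let $u_k$ be real combinations of $\operatorname{Re}e_j$ and $\operatorname{Im}e_j$. Given $(i,\xi)$, the variable $u_k(X_k)$ has mean $\xi_j\langle u_k,b^i_{kj}\rangle$ and variance at most $\frac32\|u_k\|^2$. By Cauchy–Schwarz and (A.3), $\mathbb E_i(\sum_ku_k(X_k))^2\le3\sum_k\|u_k\|^2$. The last two terms of (A.4) thus contribute at most $C\max_i\sum_jA_j^2|z^i_j-z^1_j|^2$.

*Step 3: the first term of (A.4).* Fix $i,j$. Write $b_k=b^i_{kj}$, $h_k=1+\sum_{l\ne j}\xi_lb^i_{kl}$ and $\eta_k^2=\sum_l\|b_{kl}^i\|^2$. Then $h_k\ge1/2$ and $|b_k/h_k|\le1/2$. By Bayes' formula, the mean of $\xi_j$ given the past and all other signs is $\tanh G$, where
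$$G=\sum_{k<t}\operatorname{artanh}(b_k/h_k)(X_k).$$
By Jensen's inequality,
$$\mathbb E_i(\bar\xi_{tj}-\tanh V^i_{tj})^2\le\mathbb E_i\Big(\sum_{k<t}\varrho_k(X_k)\Big)^2,\qquad\varrho_k=\operatorname{artanh}(b_k/h_k)-b_k .$$
We have $|\varrho_k|\le C|b_k|(|h_k-1|+|b_k|)$, so $\|\varrho_k\|\le C\|b_k\|\eta_k$. Since $\int b_k=\int b_kh_k=0$, we also have $|\int\varrho_kh_k|\le C\int|b_k|^3$. Given $\xi$, the mean $\int\varrho_k(h_k+\xi_jb_k)$ of $\varrho_k(X_k)$ is therefore at most $C\|b_k\|^2\eta_k$ in absolute value. Hence, by (A.3),
$$\mathbb E_i\Big(\sum_{k<t}\varrho_k(X_k)\Big)^2\le C\sum_k\|b_k\|^2\eta_k^2+C\Big(\sum_k\|b_k\|^2\eta_k\Big)^2\le C\sum_k\|b_k\|^2\eta_k^2 .$$
Multiply by $\|b^i_{tj}\|^2$ and sum over $t$ and $j$. The first term of (A.4) contributes at most $C\sum_k\eta_k^4$.

For an observation from the sample of size $n$, (A.1) gives
$$\eta_k^2=8\sum_j|\gamma_j^i|^2\le\max_j|\gamma_j^i|\le12\kappa/\sqrt n .$$
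For the other sample, $\eta_k^2\le12\kappa/\sqrt m$ in the same way. Thus $\sum_k\eta_k^4\le288\kappa^2$.

*Step 4: conclusion.* By (A.1), (A.2) and Steps 2 and 3, the mutual information is at most $C\max_i\|f^i-f^1\|_{1/v}^2+C\kappa_0^2$. Choose $c_0$ and $\kappa_0$ so that this is at most $\frac1{10}\log M+\frac1{100}$. Since $M\ge3$, Fano's inequality shows that every guess of $\iota$ errs with probability at least $1/4$. Applying this to the hypothesis nearest to $\tilde f$ proves the theorem. ∎

#### Upper bound

For $j\le J^*$ and $i=1,2$, define vectors in $\mathbb C^2$ by
$$Z_j^{(i)}=(\sqrt n\,\hat g_j^{(i)},\sqrt m\,\hat\varphi_j^{(i)}),\qquad z_j=\mathbb EZ_j^{(i)},\qquad\zeta_j^{(i)}=Z_j^{(i)}-z_j .$$
The symbols without the index $j$ denote the stacked vectors. The matrix $Q$, the events $\Omega_1,\Omega_2,\Omega$ and the constant $\vartheta$ are those of Lemmas A1 and A2, which follow the proof.

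**Proof of Theorem 2.3.** Two $K$-dominated densities satisfy
$$|[h-h']_j|^2/v_j\le\min(4n\lambda_j,\ 8K^2m\lambda_j)\le CN\lambda_j.\tag{A.5}$$
Let $\|\cdot\|_*$ be the part of $\|\cdot\|_{1/v}$ with $j\le J^*$. Since $a>1$, the quantity $N\sum_{j>J^*}\lambda_j$ is bounded. The squares of the two norms thus differ by at most $C$ on such differences. By (A.5) and Lemma A2, the event $\Omega^c$ contributes at most $C$ to the risk.

Fix $h,h'$ and put $\Delta_j=[h'-h]_j$. By Lemma A1,
$$\mathbb ET\le c_1d\,\|f-h\|_{1/v}^2-\frac{c_1}{6d}\|h-h'\|_*^2,\qquad T-\mathbb ET=\operatorname{Re}\langle\zeta^{(1)},PZ^{(2)}\rangle+\operatorname{Re}\langle\zeta^{(2)},Pz\rangle .$$
Here $P$ is Hermitian and block diagonal, with blocks
$$P_j=c_1\sqrt{nm}\,\lambda_j(1+A_j^2)^{-1}Q([h]_j,[h']_j).$$
Domination gives $\sqrt{nm}\,\lambda_j|\Delta_j|\le4KA_j^2$ and $|z_j|^2\le CA_j^2$. Hence, with $C$ independent of $c_1$,
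$$\|P_j\|\le Cc_1,\qquad\|P_j\|^2(1+|z_j|^2)\le Cc_1^2|\Delta_j|^2/v_j .$$

Let $G$ be an independent standard Gaussian vector in the underlying real space, so that $e^{2\vartheta^2|x|^2}=\mathbb Ee^{2\vartheta\operatorname{Re}\langle x,G\rangle}$. Applying Lemma A2 first to $\zeta^{(1)}$ and then to $\zeta^{(2)}$,
$$\mathbb E\big[e^{T-\mathbb ET}1_\Omega\big]\le e^{2\vartheta^2|Pz|^2}\,\mathbb E\big[e^{\operatorname{Re}\langle\zeta^{(2)},\,2\vartheta PG+Pz\rangle}1_{\Omega_2}\big]\le e^{4\vartheta^2|Pz|^2}\,\mathbb Ee^{8\vartheta^4|PG|^2}.$$
For small $c_1$ we have $8\vartheta^4\max_j\|P_j\|^2\le1/4$, and the right side is at most $\exp(Cc_1^2\|h-h'\|_*^2)$. Decreasing $c_1$ further and setting $c_2=c_1/(24d)$, we obtain
$$\mathbb E\big[e^{T(h,h')}1_\Omega\big]\le\exp\big(c_1d\|f-h\|_{1/v}^2-2c_2\|h-h'\|_*^2\big).\tag{A.6}$$

Let $\Xi=\max_{h'}\{T(h,h')+\operatorname{pen}(h)-\operatorname{pen}(h')+c_2\|h-h'\|_*^2\}\ge0$. Lemma A3 gives $c_2\|\hat h-h\|_*^2\le2\Xi$. By Jensen's inequality, $\mathbb E[\Xi1_\Omega]\le\log(1+\mathbb E[e^\Xi1_\Omega])$. Bounding the maximum in $e^\Xi$ by a sum and using (A.6) completes the proof. ∎

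**Lemma A1.** *Let $0<\underline\lambda\le|[\varphi]_j|^2$ and $T_j=T_j(x,y;\underline\lambda)$. Then*
$$\mathbb ET_j\le|[\varphi]_j|^2|[f]_j-x|^2-\tfrac16\underline\lambda|x-y|^2,$$
$$T_j-\mathbb ET_j=(nm)^{-1/2}\operatorname{Re}\big\{\langle\zeta_j^{(1)},Q(x,y)Z_j^{(2)}\rangle+\langle\zeta_j^{(2)},Q(x,y)z_j\rangle\big\}.$$
*Here $Q(x,y)$ is a deterministic Hermitian $2\times2$ matrix with $Q(x,x)=0$ and $\|Q(x,y)-Q(x,y')\|\le C|y-y'|$, for a numerical constant $C$.*

**Proof.** The first assertion follows from $|[f]_j-y|^2\ge\frac12|x-y|^2-|[f]_j-x|^2$ and
$$\frac{1-w}2+\frac{2w-1}6=\frac{2-w}6\ge\frac16 .$$

For the second, put $\tilde x=x/\tau$ and $\tilde y=y/\tau$. Then
$$n\Upsilon_j(x)=\operatorname{Re}\Big\langle Z_j^{(1)},\begin{pmatrix}1&-\tilde x\\-\overline{\tilde x}&|\tilde x|^2\end{pmatrix}Z_j^{(2)}\Big\rangle,\qquad w=\frac{1+|\tilde y|^2}{2+|\tilde x|^2+|\tilde y|^2}.$$
Since $w|\tilde x|^2-(1-w)|\tilde y|^2=1-2w$, the random part of $T_j$ equals $(nm)^{-1/2}\operatorname{Re}\langle Z_j^{(1)},QZ_j^{(2)}\rangle$, where
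$$Q=\tau\begin{pmatrix}2w-1&u\\\bar u&1-2w\end{pmatrix},\qquad u=(1-w)\tilde y-w\tilde x .$$
This matrix vanishes at $y=x$. Moreover $|\nabla_{\tilde y}w|\le2|\tilde y|/(2+|\tilde x|^2+|\tilde y|^2)$, so both $w$ and $u$ have bounded derivatives in $\tilde y$. Subtracting the mean gives the stated decomposition. ∎

**Lemma A2.** *There are $\vartheta=\vartheta(\Lambda,d)$ and events $\Omega_i$, each depending only on the $i$th pair of subsamples, such that*
$$\mathbb E\big[e^{\operatorname{Re}\langle\zeta^{(i)},x\rangle}1_{\Omega_i}\big]\le e^{\vartheta^2|x|^2}\qquad\text{for all }x .$$
*The event $\Omega=\Omega_1\cap\Omega_2$ satisfies $\mathbb P(\Omega^c)\le4Ne^{-(\log N)^2/15}$.*

**Proof.** Divide the circle into $J$ equal arcs $I_k$. For a trigonometric polynomial $u$ of degree at most $2J$ and $1\le p\le2$,
$$\sum_k\sup_{I_k}|u|^p\le J\int|u|^p+p\int|u|^{p-1}|u'|\le CJ\|u\|_{L^p}^p,\tag{A.7}$$
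by Hölder's inequality and Bernstein's inequality $\|u'\|_{L^p}\le4\pi J\|u\|_{L^p}$.

Take $J=J^*$. Both $\varphi$ and $g$ are bounded by $D=1+2\sqrt d\Lambda$. Consider one of the four subsamples, $X_1,\dots,X_{n'}$, and note that $n'\ge N/5$. Let $E$ be the event that each arc contains at most $2Dn'/J$ of its points. Chernoff's bound gives $\mathbb P(E^c)\le Je^{-Dn'/(3J)}$. On $E$, (A.7) gives $\sum_ku(X_k)^2\le CDn'\|u\|^2$ for all real $u$ of degree at most $J$.

The inequality $e^{t-t^2}\le1+t+t^2$ holds for all real $t$. It implies
$$\mathbb E\exp\Big(\sum_k\{u(X_k)-\mathbb Eu(X_k)\}-\sum_ku(X_k)^2\Big)\le e^{Dn'\|u\|^2}.$$
Therefore $\mathbb E[\exp(\sum_k\{u(X_k)-\mathbb Eu(X_k)\})1_E]\le e^{CDn'\|u\|^2}$.

Let $\Omega_i$ be the intersection of the events $E$ for the $i$th pair. The variable $\operatorname{Re}\langle\zeta^{(i)},x\rangle$ is the sum of two independent centred sums of the above form, each with $n'\|u\|^2\le5|x|^2$. The claim follows. ∎

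**Lemma A3.** *Let $\hat h$ satisfy (2.3). For every $h\in\mathcal H$ and every function $\delta\ge0$ on $\mathcal H$,*
$$\delta(\hat h)\le2\sup_{h'}\{T(h,h')+\operatorname{pen}(h)-\operatorname{pen}(h')+\delta(h')\}.$$

**Proof.** Call the supremum $\Xi$. The criterion in (2.3) is at most $\Xi$ at $h$, hence also at $\hat h$. By antisymmetry, its value at $\hat h$ is at least $-\{T(h,\hat h)+\operatorname{pen}(h)-\operatorname{pen}(\hat h)\}\ge\delta(\hat h)-\Xi$. ∎

**Remark A4.** Suppose that $\hat g_j^{(i)}$ is multiplied by $\chi_\ell(j)\in[0,1]$. Lemmas A1 and A2 then hold with $f_\ell$ in place of $f$. So does Theorem 2.3, because its proof uses only that the coefficients of the target and of the candidates are bounded by $\min\{1,K(\tau+\mu_j)\}$.

#### Convex classes

**Proof of Theorem 2.4.** Let $\mathcal A$ be $\mathcal F$ or $\mathcal F_\ell$. It is totally bounded by (A.5). Contracting a packing towards its centre shows that $H$ is nonincreasing.

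*Upper bounds.* Put $\epsilon=2\epsilon_*$, so that $H(\epsilon')\le\epsilon^2$ for all $\epsilon'\ge\epsilon$. By iteration, the part of $\mathcal A$ in a ball of radius $2^i\epsilon$ centred in $\mathcal A$ is covered by $e^{i\epsilon^2}$ balls of radius $\epsilon$.

Let $\mathcal H$ be a maximal subset of $\mathcal A$ whose points are more than $2\epsilon$ apart. Each ball of radius $\epsilon$ contains at most one of them. Hence, for $h\in\mathcal H$,
$$\sum_{h'\in\mathcal H}e^{-c_2\|h-h'\|_{1/v}^2}\le1+\sum_{i\ge2}e^{(i-c_24^{i-1})\epsilon^2}\le e^{C\epsilon^2}.$$
Theorem 2.3 with zero penalty, together with Remark A4, gives risk at most $C\epsilon_*^2$. A constant estimator has risk at most $(\operatorname{diam}\mathcal A)^2$. Thus the risk $C\mathcal R(\mathcal A)$ is attainable, which is the upper bound in (i).

For (ii), estimate each $f_\ell$ in this way and add the estimates. For functions with spectrum in $W_\ell$ we have $\|\cdot\|_\omega^2\asymp\omega_{2^\ell}v_{2^\ell}\|\cdot\|_{1/v}^2$, and each frequency lies in at most two windows.

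*Lower bounds.* We may assume $\operatorname{diam}\mathcal A>0$. There are $M\ge3$ points $u^i\in\mathcal A$ whose squared distances lie between $c\mathcal R(\mathcal A)$ and $16\log M$. If $\epsilon_*>4$, take a packing realizing $H(\epsilon_*/2)>\epsilon_*^2/4$. Otherwise take three collinear points with spacing $\frac14\min(1,\operatorname{diam}\mathcal A)$.

Put $h^i=u^i$ in case (i) and $h^i=1+2K^{-1}\operatorname{Re}u^i$ in case (ii). For $t\le1/(2K+2)$, the densities $f^i=(1-t)f^\circ+th^i$ belong to $\mathcal F$. They have profile $\mu$, because $|[f^i-f^\circ]_j|\le\frac12(\tau+\mu_j)$. If also $16t^2\le c_0$, Theorem 2.2 applies and gives both lower bounds. ∎

#### Illustration: Spatially inhomogeneous densities

For an integer $J\ge16$, let
$$b_J=2c_3J^{-s'-1/2}\operatorname{Re}\sum_{|k|<J}(1-|k|/J)\,e_{2J+k}.$$
The Fejér kernel has $L^p$ norm at most $J^{1-1/p}$ and maximum $J$. Hence $\|b_J\|_{L^p}\le2c_3J^{-s}$ and $\|b_J\|_\infty\le2c_3J^{1/p-s}\le2c_3$.

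A real function $u$ with spectrum in $J<|j|<3J$ meets a bounded number of windows, so its Besov norm is at most $CJ^s\|u\|_{L^p}$. We fix $c_3$ so small that all the functions below belong to $\mathcal B$. Put $\mu_j=[b_J]_j$. Let $I$ be a set of $J$ consecutive integers with $|j-2J|\le J/2$. On $I$ we have $\mu_j\ge\frac12c_3J^{-s'-1/2}$.

**Proof of Theorem 2.5.** The upper bound is Corollary 3.3, proved below. For the lower bound, fix one of the pairs $(S,\nu)$ in (2.4). Keeping only the corresponding term of $v_j$ gives
$$\max_{j\in I}1/v_j\le CSJ^{-2\nu},\qquad\|b_J\|_{1/v}^2\le CSJ^{-2s'-2\nu}.\tag{A.8}$$

*Sparse term.* The $J$ densities $f^i=1+b_J(\cdot-i/J)$ have profile $\mu$. For $i\ne i'$ we have $\sum_{j\in I}|e_j(i/J)-e_j(i'/J)|^2=2J$, so $\|f^i-f^{i'}\|^2\ge cJ^{-2s'}$. Take $J=\lceil C'(S/\log S)^{1/(2s'+2\nu)}\rceil$ with $C'$ large. By (A.8), $\|f^i-f^{i'}\|_{1/v}^2\le c_0\log J$. Theorem 2.2 gives the lower bound $c(\log S/S)^{s'/(s'+\nu)}$.

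*Dense and parametric terms.* Let $\delta=c_4\min(J^{-s-1/2},J^\nu S^{-1/2})$ with $c_4\le c_3/4$. For $\sigma\in\{-1,1\}^I$, put
$$f^\sigma=1+b_J+2\delta\operatorname{Re}\sum_{j\in I}\sigma_je_j .$$
The last term has $L^2$ norm, and hence $L^p$ norm, at most $2c_4J^{-s}$. Its supremum is at most $2c_4$. Since $\delta\le\mu_j/2$ on $I$, each $f^\sigma$ has profile $\mu$.

The Varshamov–Gilbert bound provides at least $2^{J/8}$ sign vectors at mutual Hamming distance at least $J/8$. By (A.8), the squared distances in $\|\cdot\|_{1/v}$ are at most $Cc_4^2J$. For small $c_4$, Theorem 2.2 gives the lower bound
$$c\,\delta^2J\asymp\min(J^{-2s},J^{2\nu+1}/S).$$
The choices $J=16$ and $J=16\lceil S^{1/(2s+2\nu+1)}\rceil$ give the other two terms of $\Psi(S,\nu)$. ∎

**Proof of Proposition 2.6.** Take $J=16\lceil m^{1/(2a)}\rceil$ and $f^\pm=1\pm b_J$. With $\kappa$ as in the proof of Theorem 2.2, let $[\varphi^\pm]_j=\pm\kappa j^{-a}$ for $J<j<3J$, and $[\varphi^\pm]_j=\kappa j^{-a}$ for all other $j\ge1$. Then $\varphi^\pm\in\mathcal E^d(a)$, $\varphi^\pm\ge1/2$ and $f^+*\varphi^+=f^-*\varphi^-$.

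Fix $j\in I$. The variable $j\varepsilon\bmod1$ has a density bounded below by $1/2$, with Fourier coefficients $[\varphi^\pm]_{jk}$, $k\in\mathbb Z$. These differ only for $|k|\le2$. The two laws of $[\tilde f]_j$ are therefore at Kullback–Leibler divergence at most $CmJ^{-2a}\le C$. By the two-point bound, the sum of the two risks at frequency $j$ is at least $c\mu_j^2$. Summing over $I$ gives $cJ^{-2s'}$. ∎

### A.2. Proofs of Section 3

#### Partially adaptive estimation

For positive weights $(u_j)_{j\in W_\ell}$ with mean $\bar u$ and maximum $u^*$, write
$$\Gamma_k(u)=\bar u\,k\log(eJ/k)+\min(k\bar u,u^*)\log J .$$

**Proof of Theorem 3.1.** We use Remark A4, restrict all vectors to $W_\ell$, and write $\underline\lambda=\underline\lambda_\ell$. Put $u_j=1+|z_j|^2$. By (3.1), $\bar u\asymp nm\underline\lambda^2\bar v_\ell$ and $u^*\asymp nm\underline\lambda^2v_\ell^*$. The final projection does not increase the error, so it suffices to consider the minimizer $\hat h$.

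Let $h$ be the best $k$-term approximation of $f_\ell$ in the basis $(\psi_{\ell i})$. For $\Delta\in\mathcal S_\ell$, put $Q_j=Q([h]_j,[h+\Delta]_j)$ and
$$X_\Delta=\sum_j\operatorname{Re}\langle\zeta_j^{(1)},Q_jZ_j^{(2)}\rangle,\qquad X'_\Delta=\sum_j\operatorname{Re}\langle\zeta_j^{(2)},Q_jz_j\rangle,$$
$$\Xi=\sup_\Delta\Big\{\frac{X_\Delta+X'_\Delta}{\sqrt{nm}}-\frac{\underline\lambda}{12}\|\Delta\|^2-\operatorname{pen}(\Delta)\Big\}\ge0 .$$
The penalty is a nondecreasing concave function of $|\cdot|_0$ that vanishes at zero. Hence $\operatorname{pen}(h'-h)\le\operatorname{pen}(h)+\operatorname{pen}(h')$. Lemma A1, and Lemma A3 with $\delta(h')=\underline\lambda\|h'-h\|^2/12$, now give
$$\|\hat h-h\|^2\le24\big\{d'\|f_\ell-h\|^2+2\operatorname{pen}(h)/\underline\lambda+\Xi/\underline\lambda\big\}.\tag{A.9}$$

By Hoeffding's inequality, each $|\zeta_j^{(i)}|$ has a sub-Gaussian tail with numerical constants. Thus $\mathbb E\bar U\le C\bar u$ and $\mathbb EU^*\le C(u^*+\log J)\le Cu^*\log J$. The expectations of the first two terms of (A.9) are therefore bounded as in (3.3). It remains to show that $\mathbb E\Xi/\underline\lambda\le C/(JN)$.

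Put $b=8a+4$. Lemma A2 and Gaussian linearization give $\mathbb E[e^{|\zeta'|^2/(8\vartheta^2)}1_{\Omega_2}]\le2^{D'/2}$ for every subvector $\zeta'$ of $\zeta^{(2)}$ of real dimension $D'$. Hence, on $\Omega$ and outside an event of probability $J^{-b}$,
$$\sum_j|\zeta_j^{(2)}|^2\le CJ,\qquad\max_j|\zeta_j^{(2)}|^2\le C\log J .$$
On this event $\bar u\le C\bar U$ and $u^*\le C(U^*+\log J)$.

By Lemmas A1 and A2, the process $X'1_{\Omega_2}$ satisfies the hypothesis of Lemma A6 below with weights $u$. Conditionally on the second pair of subsamples, so does $X1_{\Omega_1}$ with weights $U$. Apply that lemma to both processes with $\eta=\sqrt{nm}\,\underline\lambda/24$. Outside a further event of probability $2J^{-b}$, for all $\Delta$,
$$\frac{X_\Delta+X_\Delta'}{\sqrt{nm}}\le\frac{\underline\lambda}{12}\|\Delta\|^2+\frac C{nm\underline\lambda}\big\{\Gamma_{|\Delta|_0}(U)+\Gamma_{|\Delta|_0}(u)\big\}\le\frac{\underline\lambda}{12}\|\Delta\|^2+\operatorname{pen}(\Delta).$$
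The last step requires $K_0$ to exceed a constant that depends only on upper bounds for $a$, $\Lambda$ and $d$. Since $J\le N$, we obtain $\mathbb P(\Xi>0)\le\mathbb P(\Omega^c)+3J^{-b}\le CJ^{-b}$.

Finally, $\|Q_j\|\le C|[\Delta]_j|$ shows that, for every outcome,
$$\Xi\le\frac C{nm\underline\lambda}\sum_j\big(|\zeta_j^{(1)}|^2|Z_j^{(2)}|^2+|\zeta_j^{(2)}|^2|z_j|^2\big).$$
Thus $(\mathbb E\Xi^2)^{1/2}/\underline\lambda\le CJ\bar v_\ell\le CJ^{4a+1}/N$. Cauchy–Schwarz gives $\mathbb E\Xi/\underline\lambda\le C/(JN)$, which proves (3.3).

For (3.4), let $k$ count the indices with $\theta_{\ell i}^2>\bar v_\ell\log J$. Then use $\|\hat f-f\|^2\le4\sum_\ell\|\hat f_\ell-f_\ell\|^2$, where $\hat f_\ell=0$ for $\ell>L$. ∎

The next result follows from Talagrand's majorizing measure theorem; see Liaw, Mehrabian, Plan and Vershynin [20, Section 4]. We write $\|\cdot\|_{\psi_2}$ for the sub-Gaussian norm.

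**Lemma A5 (Talagrand's comparison inequality).** *Let $\mathcal T\ni0$ be a bounded subset of a Euclidean space and let $G$ be a standard Gaussian vector. Let $(X_t)_{t\in\mathcal T}$ be a continuous process with $X_0=0$ and $\|X_t-X_{t'}\|_{\psi_2}\le B|t-t'|$. Then, for $y\ge0$, with probability at least $1-2e^{-y}$,*
$$\sup_{t\in\mathcal T}X_t\le CB\Big(\mathbb E\sup_{t\in\mathcal T}\langle t,G\rangle+\sqrt y\,\sup_{t\in\mathcal T}|t|\Big).$$

**Lemma A6.** *Let $(X_\Delta)_{\Delta\in\mathcal S_\ell}$ be a continuous process with $X_0=0$ and*
$$\|X_\Delta-X_{\Delta'}\|_{\psi_2}^2\le B^2\sum_ju_j|[\Delta-\Delta']_j|^2 .$$
*For $b\ge1$ and $\eta>0$, with probability at least $1-J^{-b}$,*
$$X_\Delta\le\eta\|\Delta\|^2+C(B,b)\,\Gamma_{|\Delta|_0}(u)/\eta\qquad\text{for all }\Delta\in\mathcal S_\ell .$$

**Proof.** Consider $\mathcal T=\{(\sqrt{u_j}[\Delta]_j)_j:|\Delta|_0\le k,\ \|\Delta\|\le R\}$. All Fourier coefficients of $\psi_{\ell i}$ on $W_\ell$ have modulus $J^{-1/2}$. Hence $|[\Delta]_j|^2\le kR^2/J$, and $\mathcal T$ has squared radius at most $R^2\min(k\bar u,u^*)$.

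The variables $\tilde G_i=\sum_j\sqrt{u_j}\,G_j\overline{[\psi_{\ell i}]_j}$ are circular complex Gaussian with $\mathbb Ee^{|\tilde G_i|^2/(4\bar u)}=2$. By Jensen's inequality, the sum of the $k$ largest $|\tilde G_i|^2$ has mean at most $4\bar uk\log(2J/k)$, whatever their dependence. So the Gaussian width of $\mathcal T$ is at most $2R\sqrt{\bar uk\log(2J/k)}$.

For $1\le k\le J$ and $i\ge0$, apply Lemma A5 with $R=R_i=2^i\sqrt{\Gamma_k}/\eta$ and $y=(b+1)\log J+i+2$. Outside an event of total probability at most $J^{-b}$, for all $k$ and $i$,
$$\sup\{X_\Delta:|\Delta|_0\le k,\ \|\Delta\|\le R_i\}\le C2^i\sqrt{i+1}\;\Gamma_k/\eta .$$
This gives the claim when $\|\Delta\|\le R_0$. If $R_{i-1}<\|\Delta\|\le R_i$, then $\eta\|\Delta\|^2\ge4^{i-1}\Gamma_k/\eta$, and $C2^i\sqrt{i+1}-4^{i-1}$ is bounded above in $i$. ∎

#### Fully adaptive estimation

**Proof of Theorem 3.2.** We have $|[\varphi]_{j_0}|^2\ge cm^{-1/2}$. By Hoeffding's inequality, the event
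$$E=\{|\hat\varphi_{j_0}^{(3)}-[\varphi]_{j_0}|\le|[\varphi]_{j_0}|/2\}$$
has probability at least $1-4e^{-c\sqrt m}$. On $E$, $|\hat a-a|\log j_0\le\log(2\sqrt d)$. For $\ell\le L$ we have $2^{\ell+1}\le m\le j_0^{4a_1}$, so
$$2^{2|\hat a-a|(\ell+1)}\le(4d)^{4a_1}.$$
Thus (3.1) holds on $E$ with $d'=16^{a_1}d^2(4d)^{8a_1}$.

The third subsample is independent of the others, so Theorem 3.1 applies conditionally on it. Its constants are uniform over $a\in[a_0,a_1]$. On $E^c$, the projection ensures $\|\hat f_\ell-f_\ell\|^2\le4N$, and $4N\,\mathbb P(E^c)\le CN^{-2}\le C/(2^\ell N)$. ∎

#### Illustration: Spatially inhomogeneous densities

**Proof of Corollary 3.3.** Let $f\in\mathcal B$ and $J=J_\ell\asymp2^\ell$. By (A.7),
$$\|f_\ell\|\le\Big(\sum_i\theta_{\ell i}^p\Big)^{1/p}\le CJ^{-s'},\qquad\max_j|[f_\ell]_j|\le\|f_\ell\|_{L^p}\le CJ^{-s}.$$
The levels $\ell>L$ therefore contribute at most $C(\log^2N/N)^{2s'}$. This is within the stated rate, because $2(s'+\nu)>1$ for the first two pairs in (2.4).

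Let $\sigma_\ell^2$ be the sum of $J^{2\nu}/S$ over the three pairs. The bounds above give $\bar v_\ell\le C\sigma_\ell^2$ and $v_\ell^*\le CJ^{1-2\beta}\sigma_\ell^2$. If $k\ge J^{1-\beta}$, then $v_\ell^*\log^2J\le Ck\sigma_\ell^2$. If $1\le k<J^{1-\beta}$, then $\log J\le\beta^{-1}\log(eJ/k)$. In both cases the two variance terms of (3.3) are at most $C\sigma_\ell^2k\log(eJ/k)$.

With $R=J^{-s'}$, the $\ell^p$ bound also gives $\sum_{i>k}\theta_{\ell i}^2\le CR^2(k+1)^{-2\beta}$. The minimum in (3.3) is thus at most $C\Phi_\ell(\sigma_\ell^2)$, where
$$\Phi_\ell(\sigma^2)=\min_{0\le k\le J}\big\{R^2(k+1)^{-2\beta}1_{\{k<J\}}+\sigma^2k\log(eJ/k)\big\}.$$
This function is nonnegative and concave, hence subadditive. It therefore suffices to bound $\sum_{\ell\le L}\Phi_\ell(\sigma^2)$ with $\sigma^2=J^{2\nu}/S$, for each pair separately. Put
$$J_{\rm d}=S^{1/(2s+2\nu+1)},\qquad J_{\rm s}=(S/\log S)^{1/(2s'+2\nu)},\qquad\gamma=\nu(2-p)-s'p .$$

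For $J\le J_{\rm d}$, the choice $k=J$ gives $\Phi_\ell\le J^{2\nu+1}/S$. If $2\nu+1\ne0$, these terms sum to at most $C(S^{-1}+J_{\rm d}^{-2s})$.

For $J>J_{\rm d}$, put
$$\mathcal L=\log(eJ\sigma^p/R^p)=1+p(s+\nu+\tfrac12)\log(J/J_{\rm d})$$
and take $k=\lfloor(R/\sigma)^p\mathcal L^{-p/2}\rfloor$. This gives
$$\Phi_\ell\le3R^p(\sigma^2\mathcal L)^{1-p/2}=3J_{\rm d}^{-2s}(J/J_{\rm d})^{\gamma}\mathcal L^{1-p/2}.\tag{A.10}$$
If $\gamma<0$, these terms sum to at most $CJ_{\rm d}^{-2s}$.

If $\gamma>0$, use (A.10) only for $J\le J_{\rm s}$, where $\mathcal L\le C\log S$. Since $\sigma^2\log S=R^2$ at $J=J_{\rm s}$, these terms sum to at most $CJ_{\rm s}^{-2s'}$. For $J>J_{\rm s}$, the choice $k=0$ gives $\Phi_\ell\le J^{-2s'}$, and the sum obeys the same bound.

This proves $\sum_\ell\Phi_\ell\le C\Psi(S,\nu)$ for noncritical parameters. For critical parameters, the same estimates bound each term by $C\Psi(S,\nu)$, and there are at most $C\log N$ terms. ∎
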